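# A robust chaotic diode made of two string-coupled Duffing oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any two hard Duffing oscillators of equal mass and different natural frequencies form a chaotic diode when they are attached, about half a wavelength apart, to a sufficiently light string. A suitable narrow-band periodic wave sent from the left drives the system from rest to a strange attractor, on which the dynamics is conjugate to that on a Plykin attractor. When the same wave is sent from the right, every finite-energy solution converges to one periodic state. Both statements hold for the exact equations and survive small changes of the parameters. If a horseshoe suffices in place of an attractor, the wave can be harmonic up to one arbitrarily weak sideband.

> A chaotic diode scatters a periodic signal chaotically or periodically, depending on the side from which the signal arrives. A simulation of such a device leaves two doubts. The irregular output could be a long transient, and the regular output could coexist with irregular ones that the chosen initial state has missed. Here we construct a diode for which both possibilities are excluded by proof.

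## I. Introduction

An asymmetric nonlinear scatterer can transmit a wave differently in the two directions [1], and a single nonlinear oscillator on a string can scatter chaotically [2]. Lepri and Pikovsky [3] combined these effects in a model with two oscillators. For one parameter set they observed numerically a chaotic output in one direction and a periodic output in the other. They also derived amplitude equations, but found no chaos in them and could not connect them with the full dynamics. Nonreciprocal chaotic modulation was later reported for resonators with a noninstantaneous nonlinearity [4].

Rigorous work on strings with oscillators includes relaxation to equilibrium at finite total energy [5] and convergence to a periodic state for one driven oscillator [6]. Physical models with hyperbolic attractors, including a parametrically pumped string, have been designed and studied numerically by Kuznetsov and coworkers [7]. We know of no earlier proof that a chaotic diode exists.

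We give such a proof in the model of Ref. [3], for every pair of unequal natural frequencies. The main obstacle is that the string between the oscillators has infinitely many Fabry–Perot modes, whose decay rates tend to zero. There is no spectral gap, so the usual persistence theorems do not apply directly. We use instead the fact that the response function is integrable.

Section II introduces the model and states the results. Section III constructs chaotic solutions of the amplitude equations. Section IV transfers them to the full system and proves global convergence in the opposite direction.

## II. Basic equations

Two oscillators of equal mass are attached at $x=0$ and $x=L$ to an infinite string with unit wave speed. Eliminating the outgoing waves leaves $y_{tt}=y_{xx}$ on $(0,L)$, with end values $v=y(0,t)$, $u=y(L,t)$ obeying

$$
\begin{aligned}
\ddot v+a\dot v+\omega_1^2v+k_1v^3&=a\,y_x(0,t)+2a\dot F_{\rm left},\\
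\ddot u+a\dot u+\omega_2^2u+k_2u^3&=-a\,y_x(L,t)+2a\dot F_{\rm right}.
\end{aligned}\tag{1}
$$

Here $a$ is the string impedance divided by the mass. This is equivalent to the neutral delay system of Ref. [3]. For *forward* incidence, $(F_{\rm left},F_{\rm right})=(F,0)$ and the transmitted signal is $u$. For *backward* incidence the pair is $(0,F)$ and the transmitted signal is $v$.

States are measured in the energy norm
$$
\|y\|_E^2=\dot v^2+\dot u^2+\omega_1^2v^2+\omega_2^2u^2+a\int_0^L(y_t^2+y_x^2)\,dx .
$$
The energy balance gives global existence. The *limit set* of a solution consists of the limit points of its shifts by $n\to\infty$ periods of $F$, with $(v,u)$ converging uniformly on bounded time intervals.

**Theorem 1.** *Let $\omega_j,k_j>0$ and $\omega_1\ne\omega_2$. Set*
$$
\omega_1L=\pi(1-2\epsilon),\qquad aL=6\pi^2\epsilon^2 .
$$
*For every sufficiently small $\epsilon>0$ there is a periodic trigonometric polynomial $F$, with amplitude $O(\epsilon)$ and frequencies $\omega_1+O(\epsilon)$, that has the following properties. The constants $c,C>0$ are independent of $\epsilon$.*

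*(a) For backward incidence there is a solution $y_*$ with the period of $F$, and $\|y-y_*\|_E\to0$ for every finite-energy solution.*

*(b) For forward incidence there is a compact set $\mathcal A$ of bounded solutions on which the shift by one period is topologically conjugate to a Plykin attractor. In particular, it is mixing and has positive entropy. The transmitted signals satisfy $|u|\le C\epsilon^2$, and those of any two distinct solutions differ at some time by at least $c\epsilon^2$.*

*(c) If the initial state is within energy distance $c\epsilon$ of rest, or of the initial state of a solution in $\mathcal A$, the limit set is a nonempty subset of $\mathcal A$. For a residual set of states in the ball about rest, it is all of $\mathcal A$. Every state in this ball has arbitrarily small perturbations that later change $u$ by at least $c\epsilon^2$.*

*(d) These properties persist under small changes of $a$, $L$, $\omega_j$, $k_j$, and of the period and coefficients of $F$.*

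When $k_1=k_2$, as in the simulations of the full system in Ref. [3], mirror symmetry shows that the condition $\omega_1\neq\omega_2$ is also necessary.

**Theorem 2.** *Under the same assumptions, fix any bound $b>0$. For small $\epsilon$ there is a periodic sum $F$ of two harmonic waves, with amplitude ratio below $b$, for which (a) and (b) hold with the Plykin attractor replaced by a hyperbolic set containing a horseshoe (without the claim of mixing).*

We choose units with $L=\pi$, so that
$$
\omega_1=1-2\epsilon,\qquad \omega_2=\theta\omega_1,\qquad a=6\pi\epsilon^2,
$$
with $\theta\ne1$ fixed. Displacements are measured in units of $\sqrt{a/k_1}$, and $z=(z_1,z_2)$ denotes the scaled end values. Then

$$
\mathcal Ly+a\dot z=a\,[\,f(t)e-N(z)\,],\qquad
\mathcal Ly=\begin{pmatrix}\ddot z_1+\omega_1^2z_1-ay_x(0,t)\\ \ddot z_2+\omega_2^2z_2+ay_x(\pi,t)\end{pmatrix}.\tag{2}
$$

Here $f$ is the scaled $2\dot F$, and $N_j=\beta_jz_j^3$ with $\beta_1=1$, $\beta_2=k_2/k_1$. The unit vector $e$ is $e_1$ for forward and $e_2$ for backward incidence.

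If a solution of the wave equation satisfies $\mathcal Ly+a\dot z=-g$, d'Alembert's formula in the $x$ direction gives the round-trip identity

$$
\int_{t-\pi}^{t+\pi}(\ddot z_j+\omega_j^2z_j+g_j)\,dt'=2a\,[z_{3-j}(t)-z_j(t+\pi)].\tag{3}
$$

The free linear system does not increase the energy. Its generator has compact resolvent and no imaginary eigenvalue, since an undamped oscillating mode would have $y=y_x=0$ at the ends. By LaSalle's principle, every free motion tends to zero in energy.

Let $z_0(t)$ be the end values of the free motion with the given initial state, and let $K$ be the causal linear response function. Duhamel's formula reads

$$
z=z_0+K*(fe-N(z)).\tag{4}
$$

The following lemma is proved in the Appendix. We write $\|\cdot\|_1$ for the $L^1$ norm and $\|\cdot\|$ for the supremum norm.

**Lemma 1.** *For $t>0$,*
$$
K=e_1e_1^{\sf T}\sum_{j=1,2}(\kappa_j+\bar\kappa_j)+R,\qquad
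\kappa_j=-ia\mu_je^{i\nu_jt},\qquad R=\sum_nB_ne^{i\lambda_nt}+R_0 ,
$$
*where $n$ runs over the integers with $|n|\ge2$, $|n|\ne\theta$, and:*

1. *$\nu_j=1+\epsilon\sigma_j+O(a)$ and $\operatorname{Im}\nu_j=a\mu_j(1+O(\epsilon))$, with $(\sigma_1,\sigma_2)=(1,-3)$ and $(\mu_1,\mu_2)=(\frac18,\frac38)$. These two modes have end values $e_1+O(\epsilon)$.*
2. *$\lambda_n=n+O(a/n)$ and $\gamma_n:=\operatorname{Im}\lambda_n\asymp a^2/n^2$. Also $|B_n|\le C\gamma_n/|n|$ and $\operatorname{Re}(B_n)_{11}=O(a\gamma_n)$.*
3. *$\|\sum_{|n|\ge M}B_ne^{i\lambda_nt}\|_1\le CM^{-1/2}$, $\|R_0\|_1\le C$, and $\|R_0e_1\|_1\le C\epsilon$.*

In particular, $\|K\|_1\le C$.

We also use (4) on the whole time axis, with $z_0=0$. Its bounded solutions are smooth solutions of (2), for the following reason. Split $K$ into a smooth, compactly supported kernel and a remainder $K_r$ that is small in $L^1$. Then $z+K_r*N(z)$ has bounded derivatives of all orders. The implicit function theorem, applied to time shifts, gives the same for $z$. The second line of (2) now supplies Cauchy data for $y$ at $x=\pi$. The conditions at $x=0$ are linear delay-differential identities satisfied by $K$, so they hold after convolution.

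## III. Amplitude equations and their chaotic regimes

### A. Two resonant modes

The modes $\nu_1,\nu_2$ arise from the resonance of the left oscillator with the first Fabry–Perot mode. Fix a slow period $\Theta$, to be chosen in Lemma 2. Let $\Omega_j$ be the multiple of $2\pi a/\Theta$ nearest to $\operatorname{Re}\nu_j$.

By compactness, it suffices to prove the theorems along sequences $\epsilon\to0$ for which $(\operatorname{Re}\nu_j-\Omega_j)/a$ has a limit $\delta_j$. We set

$$
f=\sum_jf_j(s)e^{i\Omega_jt}+{\rm c.c.},\qquad Z=\sum_jX_j(s)e^{i\Omega_jt}+{\rm c.c.},\qquad s=at .
$$

The envelopes $f_j$ are trigonometric polynomials of period $\Theta$, independent of $\epsilon$. Thus $f$ has period $\Theta/a$. Putting $z\approx Ze_1$ in (4) and keeping the resonant terms gives

$$
X_j'=(i\delta_j-\mu_j)X_j+i\mu_j\Big(\frac{\partial H}{\partial\bar X_j}-f_j(s)\Big)=:\mathcal V_j(s,X),\tag{5}
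$$
$$
H=\tfrac32\big(|X_1|^4+4|X_1|^2|X_2|^2+|X_2|^4\big).
$$

This approximation is justified in Sec. IV. With $X_j=\sqrt{\mu_j/2}\,(q_j-ip_j)$, all terms except the damping $-\mu_jX_j$ are Hamiltonian in the canonical variables $(q,p)$.

### B. A Plykin attractor

**Lemma 2.** *There is a $\Theta$ such that, for any $\delta_1,\delta_2$, suitable trigonometric polynomials $f_j$ give the period map of (5) a hyperbolic attractor $\Gamma$ conjugate to a Plykin attractor. It has a compact trapping region $\mathcal U$ with $0$ in its interior.*

The proof uses Lie brackets in a way familiar from control theory. The closest precedents are the universality of Kerr and quadratic Hamiltonians [8] and the approximation results for Hamiltonian maps in Refs. [9,10].

*Proof.* Call a map *fast* if it is a $C^1$ limit, on compact subsets of its domain, of flow maps of (5) with piecewise constant $f_j$ and durations tending to zero. Compositions and limits of fast maps are fast.

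Let $\mathfrak h$ be the set of real polynomials whose Hamiltonian flows are fast for both signs of time. The product formulas for sums and commutators of vector fields show that $\mathfrak h$ is a Lie algebra. We show that it contains every polynomial.

*Degree one.* Short, strong pulses give all translations.

*Degree two.* Translate by $\ell\xi$, where $\xi\in\mathbb C^2\setminus\{0\}$. Run (5) for time $t/\ell^2$, with the constant drive that makes $\ell\xi$ an equilibrium, and translate back. As $\ell\to\infty$ this tends to the time-$t$ flow, $t>0$, of
$$
Q_\xi=6|\xi|^2|X|^2+3\operatorname{Re}(\bar\xi_1^2X_1^2+\bar\xi_2^2X_2^2)+24\operatorname{Re}(\bar\xi_1X_1)\operatorname{Re}(\bar\xi_2X_2).
$$
This form is the average of $\frac32Z_\xi^2Z_X^2$ over the two carrier phases, so it is positive definite. Its flow is therefore recurrent, which supplies negative times. Hence $Q_\xi\in\mathfrak h$.

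Differences of the $Q_\xi$ give $\operatorname{Re}X_j^2$, $\operatorname{Im}X_j^2$ and the four mixed products. The bracket of the first two gives $|X_j|^2$. So all quadratic forms lie in $\mathfrak h$, and all linear symplectic maps are fast.

*Degree three.* Conjugate the undriven flow for time $t/\ell^4$ by $(q_1,p_1)\mapsto(\ell q_1,p_1/\ell)$. The limit shows that the forward flow of $q_1^4$ is fast. After a translation and removal of the lower-order terms, so is the forward flow of $q_1^4/\ell\pm4q_1^3$. Thus $q_1^3\in\mathfrak h$.

*Higher degrees.* The symplectic group acts transitively on nonzero linear forms, and their $d$th powers span the homogeneous polynomials of degree $d$. Hence $q_1^d\in\mathfrak h$ gives all of degree $d$. Now use $\{q_1^d,q_1^2p_1\}=d\,q_1^{d+1}$ and induction.

By polynomial approximation, every smooth time-dependent Hamiltonian flow is fast.

Let $\Pi$ be an orientation-preserving diffeomorphism of the plane with a Plykin attractor [11]. Take a compact trapping region $U$ with $0$ in its interior. Since $\Pi$ is isotopic to the identity, its cotangent lift is Hamiltonian, and therefore fast.

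Let $H_0$ be the Hamiltonian part of the undriven Eq. (5). Alternating short undriven runs with fast flows of $\sum\mu_jq_jp_j-H_0$ approximates the flow $q'=0$, $p_j'=-2\mu_jp_j$. In total time $\Theta$ we can therefore approximate
$$
(q,p)\mapsto\big(\Pi(q),\;e^{-2\Theta\operatorname{diag}\mu}\,D\Pi(q)^{-\sf T}p\big).
$$
For large $\Theta$, depending only on $\Pi$, this map has the trapping region $\mathcal U=U\times\{|p|\le1\}$ and a hyperbolic attractor in $p=0$. The attractor persists under $C^1$-small perturbations [12].

Finally, replace the piecewise constant $f_j$ by trigonometric polynomials close in $L^1(0,\Theta)$. By Gronwall's inequality this is another $C^1$-small perturbation of the period map. ∎

### C. One weak sideband

For Theorem 2, take $f_2=0$. The plane $X_2=0$ is then invariant and uniformly attracting. Put
$$
X_1=\sqrt{\ell/3\mu_1}\;e^{i\tau}x(\tau),\qquad
f_1=\frac{\ell}{\mu_1}\sqrt{\ell/3\mu_1}\;e^{i\tau}(b_0+b_1e^{i\varpi\tau}),\qquad \tau=\ell s .
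$$
Equation (5) becomes
$$
x_\tau=i\big[(|x|^2-1)x-b_0-b_1e^{i\varpi\tau}\big]+\ell^{-1}(i\delta_1-\mu_1)x .
$$

Fix a small $b_0>0$. The Hamiltonian $\frac12|x|^4-|x|^2-2b_0\operatorname{Re}x$ has compact level sets and exactly one saddle, so there is a homoclinic orbit $x_h$. The Melnikov function of the sideband is proportional to
$$
\operatorname{Re}\Big[e^{i\varpi\tau_0}\int\bar x_h'(\tau)e^{i\varpi\tau}d\tau\Big].
$$
The integral is continuous in $\varpi$ and not identically zero. Choose a rational $\varpi\neq0$ at which it does not vanish, so that the zeros in $\tau_0$ are simple.

For any sufficiently small $b_1>0$, and then for large $\ell$, there is a transverse homoclinic orbit and hence a horseshoe [13]. Taking $\ell$ and $\varpi\ell$ in $(2\pi/\Theta)\mathbb Z$ makes $f_1$ periodic with period $\Theta$.

## IV. The full system

### A. Elimination of the remaining modes

For forward incidence, write $z=Ze_1+r$ and define
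$$
D=N(Ze_1+r)-N(Ze_1),\qquad h_j=f_j-\partial H/\partial\bar X_j .
$$
Consider the system

$$
X_je^{i\Omega_jt}=\xi_je^{i\nu_jt}+\kappa_j*(h_je^{i\Omega_jt}-D_1),\tag{6}
$$
$$
r=\eta+\mathcal S[X]-R*D,\tag{7}
$$
where
$$
\mathcal S[X]=K*\big((f-Z^3)e_1\big)-e_1\sum_j\big(\kappa_j*(h_je^{i\Omega_jt})+{\rm c.c.}\big).
$$

Adding these equations shows that $z$ solves (4) exactly, with $z_0=\eta+e_1\sum_j(\xi_je^{i\nu_jt}+{\rm c.c.})$. Time starts either at $0$, where $X(0)=\xi$, or at $-\infty$, in which case $\xi=0$. The estimates below are uniform in the final time.

Put $\|X\|_*=\|X\|+\|X'\|$.

**Lemma 3.** *Given $M_0$, there is an $r_0\in(0,1)$ with the following property. If $\|X\|_*\le M_0$ and $\alpha=\epsilon+\|\eta\|$ is small, then (7) has exactly one solution with $\|r\|\le r_0$. It satisfies $\|r\|\le C\alpha$. Its Lipschitz constants are at most $C\alpha$ with respect to $X$ and $C$ with respect to $\eta$.*

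*Proof.* Let $\kappa=Be^{i\lambda t}$ with $0<\gamma=\operatorname{Im}\lambda\le Ca$. Integration by parts gives

$$
\|\kappa*(h(at)e^{i\Omega t})\|\le C\,\frac{|B|}{\gamma}\,\frac{a}{|\Omega-\lambda|}\,\|h\|_* .\tag{8}
$$

Up to sign and errors $O(a)$, the carrier frequencies of $f-Z^3$ are
$$
1+\epsilon\{1,-3,5,-7\},\qquad 3+\epsilon\{3,-1,-5,-9\}.
$$
All lie at distance at least $\epsilon/2$ from the integers, and the resonances with $\nu_j$ have been subtracted in $\mathcal S$. Sum (8) over the modes, using $|B_n|/\gamma_n\le C/|n|$ and $\|R_0e_1\|_1\le C\epsilon$. This shows that $\mathcal S[X]$ and its Lipschitz constant are $O(\epsilon)$.

Since $D=3Z^2r_1e_1+O(|r|^2)$, the lemma follows from the contraction principle once $r\mapsto r+R*(3Z^2r_1e_1)$ has a uniformly bounded inverse. This operator is triangular. Its nontrivial diagonal entry is
$$
I+\sum_nP_n+O(\epsilon),\qquad P_n\phi=\big((B_n)_{11}e^{i\lambda_nt}\big)*(3Z^2\phi).
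$$
We invert it in three steps.

*Single modes.* If $\phi+P_n\phi=h$, then $w=P_n\phi$ obeys
$$
\dot w=\big(i\lambda_n-3(B_n)_{11}Z^2\big)w+3(B_n)_{11}Z^2h .
$$
Because $Z$ is real, Lemma 1 shows that the coefficient of $w$ has real part $-\gamma_n(1+O(a))$. The forcing is $O(\gamma_n)\|h\|$. So $I+P_n$ has a uniformly bounded inverse.

*Different modes.* We have $P_m\phi=e^{imt}h(at)$ with $\|h\|_*\le C\|\phi\|$. Up to $O(a)$, multiplication by $Z^2$ produces the carriers
$$
m,\quad m\pm4\epsilon,\quad m\pm(2+2\epsilon),\quad m\pm(2-2\epsilon),\quad m\pm(2-6\epsilon).
$$
For $n\ne m$ these are at least $\epsilon$ away from $\lambda_n$. By (8), $P_nP_m=O(\epsilon)$.

*The tail.* By Lemma 1, fix $M$ so that $P_\infty=\sum_{|n|\ge M}P_n$ has norm at most $1/2$. It is approximated by finite sums uniformly in $\epsilon$, so $P_nP_\infty=o(1)$ for $|n|<M$. Consequently
$$
I+\sum_nP_n=\Big(\prod_{|n|<M}(I+P_n)\Big)(I+P_\infty)+o(1),
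$$
and the inverse is uniformly bounded. ∎

Differentiating (6) now gives an exact amplitude equation with memory:

$$
X'=\mathcal V(s,X)+\mathcal P[X,\eta],\qquad \mathcal P_j=i\mu_je^{-i\Omega_jt}D_1+o(1)X_j .\tag{9}
$$

By Lemma 3, both $\|\mathcal P\|$ and its Lipschitz constant with respect to $\|X\|_*$ are $o(1)+O(\|\eta\|)$.

Differences in $X$ are visible in the transmitted wave. For fixed $d>0$ and small $\alpha$, any two such solutions satisfy

$$
\|X-\tilde X\|\ge d\quad\Longrightarrow\quad\|z_2-\tilde z_2\|\ge c\,\epsilon .\tag{10}
$$

To prove this, use the bound on $X'$ to choose $j$ and a smooth bump $\chi(s)$, of fixed width and unit integral, with $|\int\chi\,(X_j-\tilde X_j)\,ds|\ge d/2$. For $\varphi=a\chi(at)e^{-i\Omega_jt}$ this gives $|\int\varphi\,(z_1-\tilde z_1)\,dt|\ge d/4$.

Since $\Omega_j=1+O(\epsilon)$, the function $\int_{t-\pi}^{t+\pi}\varphi$ and its second derivative have $L^1$ norm $O(\epsilon)$. Test the difference of the identities (3) for the second oscillator against $\varphi$. The result is $ad\le C\epsilon\|z_2-\tilde z_2\|$, which is (10).

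### B. Forward incidence

We use four standard properties of a transitive hyperbolic attractor [12,14].

- **Expansivity.** Any two distinct orbits in $\Gamma$ separate at some time by a fixed distance.
- **Shadowing.** Under a small bounded perturbation of (5), solutions starting in $\mathcal U$ return to $\mathcal U$ every period. They stay near an exact solution, at a distance that vanishes with the perturbation. If they lie in $\mathcal U$ at all positive and negative multiples of $\Theta$, the exact solution can be taken in $\Gamma$.
- **Dichotomy.** Along orbits in $\Gamma$, the equation $Y'-\partial_X\mathcal V\,Y=h$ has a unique bounded solution, and $\|Y\|_*\le C\|h\|$. Let $E$ be a real line transverse to the stable subspace at $X=0$. The same holds uniformly along forward orbits starting near $0$, if $Y(0)$ is prescribed modulo $E$ and the size of this datum is added to $\|h\|$.
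- **Density.** Points with limit set $\Gamma$ are dense in the basin.

Choose $M_1$ to exceed by one the supremum of all solutions of (5) starting in $\mathcal U$. Choose $M_0$ to exceed the resulting bound on $\|X\|_*$ in (9) when $|X|\le M_1$ and $|r|\le1$.

*Proof of (b).* Take $\eta=0$ on the whole time axis, and let $X^0$ be an orbit in $\Gamma$. By the dichotomy property and the contraction principle, (9) has exactly one solution with $\|X-X^0\|_*\le\rho$. The small radius $\rho$ is independent of $\epsilon$, and in fact $X-X^0=o(1)$. Let $\mathcal A$ be the set of the resulting functions $z$.

By uniqueness, the map $X^0\mapsto z$ commutes with the period shift. It is also continuous. Indeed, the pairs $(X,r)$ are equicontinuous, and the kernels are integrable. So locally uniform limits again solve (6) and (7), and uniqueness identifies them.

Expansivity and (10) give injectivity and the stated separation. The map is therefore a conjugacy. Finally, $z_2=r_2=O(\epsilon)$, which means $u=O(\epsilon^2)$ in the original units.

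This argument used only expansivity and the dichotomy on the whole axis. It therefore applies also to the hyperbolic set of Sec. III C, which proves the forward part of Theorem 2.

*Proof of (c): attraction.* For an initial state near rest, take $\xi=0$ and $\eta=z_0$. For a state near a solution in $\mathcal A$, keep that solution for $t<0$, and let $\eta$ be the free motion of the initial difference for $t\geq0$. In both cases $\|\eta\|$ is small and $\eta(t)\to0$.

Continue the Volterra system (6), (7) forward in time. As long as $|X|\le M_1$ and $|r|\le r_0$, Lemma 3 and trapping improve both bounds strictly. They therefore hold forever.

The period shifts of $(X,r)$ are precompact. Each limit solves (6), (7) on the whole axis with $\eta=0$ and $X(n\Theta)\in\mathcal U$. It is shadowed by an orbit in $\Gamma$, so by uniqueness it belongs to $\mathcal A$.

*Sensitivity.* Let $y_0$ be a state near rest. Let $y^\xi$ be the real combination of the two resonant eigenmodes with amplitudes $\xi\in E$. By Lemma 1, the solution starting at $y_0+y^\xi$ has $X(0)=\xi$ and $\eta=z_0+O(\epsilon)\xi$. Denote its envelope by $X^\xi$. The half-line dichotomy and the contraction principle give the following statement.

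$(\ast)$ *For each solution $\tilde X$ of (5) starting near $0$, there is exactly one $\xi\in E$ with $\|X^\xi-\tilde X\|_*\le\rho$.*

Choose $\tilde X$ that shadows $X^{\xi=0}$ within $\rho/2$. By $(\ast)$, every small $\xi\ne0$ has $\|X^\xi-X^{\xi=0}\|_*>\rho/2$. Equation (9) turns this into a fixed separation in the supremum norm, and (10) gives sensitivity.

*Typical limit sets.* Choose solutions $\tilde X^n$ of (5) with limit set $\Gamma$ and $\tilde X^n(0)\to\tilde X(0)$. Let $\xi_n$ be given by $(\ast)$. Any limit point of $\xi_n$ satisfies $(\ast)$ for $\tilde X$, so $\xi_n\to0$.

Every orbit in $\Gamma$ is a limit of shifts of $\tilde X^n$. The corresponding limit of shifts of $X^{\xi_n}$ is within $\rho$ of that orbit, so it is the associated member of $\mathcal A$. Thus the states with limit set $\mathcal A$ are dense.

These states also form a $G_\delta$ set. Coming within $1/m$ of a given element of $\mathcal A$ after more than $m$ periods is an open condition, and countably many such conditions suffice. ∎

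### C. Backward incidence

We prove (a) for any fixed trigonometric polynomials $f_j$, which covers both theorems.

*The periodic solution.* The incident frequencies are $\nu=1+\epsilon\sigma_j+O(a)$. At these frequencies the denominator in (A1) obeys $|\Delta|\ge c|\nu-\nu_1||\nu-\nu_2|\ge ca\epsilon$, so $\hat Ke_2=O(\epsilon)$. The linear response therefore has end values $O(\epsilon)$. Since $|\sin\pi\nu|\asymp\epsilon$, its travelling waves between the oscillators are $O(1)$.

As $\|K\|_1\le C$, contraction in periodic $C^m$ spaces gives a nonlinear correction $O(\epsilon^3)$ to the end values, for any fixed $m$. By (2), the correction to the field is $O(\epsilon)$. Thus
$$
\partial_ty_*=\phi(t+\pi-x)+\psi(t-\pi+x),
$$
where

$$
\begin{gathered}
z_*=O(\epsilon),\qquad (\partial_t^2+\omega_j^2)z_{*j}=O(a),\\
\phi,\psi=O(1),\qquad (\partial_t^2+\omega_1^2)\phi,\ (\partial_t^2+\omega_1^2)\psi=O(\epsilon).
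\end{gathered}\tag{11}
$$

The same bounds hold for the derivatives.

*Relative energy.* Let $y$ be any finite-energy solution. Put
$$
W=y-y_*,\qquad w=z-z_*,\qquad G_j=\beta_j(3z_{*j}w_j^2+w_j^3).
$$
Then $(\mathcal LW)_j=-a(\dot w_j+3\beta_jz_{*j}^2w_j+G_j)$. The quantity
$$
\mathcal E=\tfrac12\|W\|_E^2+a\sum_j\beta_j\big(\tfrac32z_{*j}^2w_j^2+z_{*j}w_j^3+\tfrac14w_j^4\big)\ge\tfrac12\|W\|_E^2
$$
satisfies

$$
\dot{\mathcal E}=-a|\dot w|^2+a\,\dot z_*\cdot G.\tag{12}
$$

*Velocities control displacements.* Apply (3) to $W$. The force $g_j=a[N_j(z)-N_j(z_*)]$ has the sign of $w_j$. If $w_j$ has no zero in the window, it follows that
$$
\min_{[t-\pi,t+\pi]}|w_j|\le C\big(|\dot w(t+\pi)|+|\dot w(t-\pi)|+a|w(t)|+a|w(t+\pi)|\big).
$$
If it has a zero, the inequality is trivial.

The value $|w_j(t)|$ exceeds this minimum by at most $\int_{t-\pi}^{t+\pi}|\dot w_j|$. Square and integrate over $[\pi,T-\pi]$, and compare the two end intervals with their neighbours. For $T\ge3\pi$ and small $a$ we obtain

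$$
J:=\int_0^T(|w|^2+|\dot w|^2)\,dt\le C\int_0^T|\dot w|^2dt.\tag{13}
$$

*Large excursions.* The cubic term in (12) is not dominated by the damping when $w$ is large. At such times we estimate it through the equation of motion.

Divide the time axis into intervals of length $1/\epsilon$. Call an interval *bad* if it contains a time in $[0,T]$ with $|w|>\epsilon^{-3/4}$. By the Sobolev inequality on unit intervals, at most $C\epsilon^{3/2}J$ intervals are bad.

Choose a smooth cutoff $0\le\chi\le1$ with $\chi^{(m)}=O(\epsilon^m)$. Let it equal one on the bad intervals and their neighbours, and vanish farther than $2/\epsilon$ from the bad intervals. Define
$$
Y=(\chi\phi)(t+\pi-x)+(\chi\psi)(t-\pi+x).
$$
This field solves the wave equation and is supported on a set of times of measure at most $C\epsilon^{1/2}J$. Its end values are $\zeta=\chi\dot z_*+\vartheta e_1$, where
$$
\vartheta=[\chi(t+\pi)-\chi(t)]\,\phi(t+\pi)+[\chi(t-\pi)-\chi(t)]\,\psi(t-\pi).
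$$
The brackets are $O(\epsilon)$ and their derivatives are $O(\epsilon^2)$. Hence (11) gives $\zeta=O(\epsilon)$ and $\mathcal LY=O(a)$.

Green's identity is
$$
\frac d{dt}\Big[\zeta\cdot\dot w-\dot\zeta\cdot w+a\int_0^\pi(YW_t-Y_tW)\,dx\Big]=\zeta\cdot\mathcal LW-w\cdot\mathcal LY .
$$
The bracket is at most $C\sqrt{\mathcal E}$ in modulus. By the Cauchy–Schwarz inequality, the integral of $|w|+|\dot w|$ over the support of $Y$ in $[0,T]$ is at most $C\epsilon^{1/4}J$. Therefore
$$
a\Big|\int_0^T\zeta\cdot G\,dt\Big|\le Ca\epsilon^{1/4}J+C\big(\sqrt{\mathcal E(0)}+\sqrt{\mathcal E(T)}\big).
$$

On the bad intervals $\zeta=\dot z_*$. Elsewhere $|w|\le\epsilon^{-3/4}$, so $|(\dot z_*-\zeta)\cdot G|\le C\epsilon^{1/4}|w|^2$. All these constants are independent of the solution and of $T$. For small $\epsilon$, (12) and (13) now yield
$$
\mathcal E(T)+\frac a2\int_0^T|\dot w|^2dt\le\mathcal E(0)+C\big(\sqrt{\mathcal E(0)}+\sqrt{\mathcal E(T)}\big).
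$$

*Convergence.* It follows that $\mathcal E$ is bounded and $w\in H^1(0,\infty)$, so $g\in L^2$. After any time $T$, the field $W$ is the sum of a decaying free motion and a forced motion starting from zero. The energy of the forced motion grows at the rate $-a|\dot w|^2-g\cdot\dot w\le|g|^2/4a$, where $w$ now denotes its end values. It is therefore at most $(4a)^{-1}\int_T^\infty|g|^2dt$. Letting $T\to\infty$ proves $\|W\|_E\to0$. ∎

*Proof of (d).* Relative parameter changes of size $O(\epsilon^3)$ preserve Lemma 1 and move $\nu_j$ and $\Omega_j$ by $o(a)$. Rescale slow time so that the period is again $\Theta$. Equation (5) is then unchanged, and (9) acquires only further $o(1)$ terms. All the estimates above apply uniformly to these parameters. ∎

## V. Conclusions

The chaotic diode observed in Ref. [3] exists in the exact model for every pair of hard Duffing oscillators with equal masses and unequal frequencies. Its forward chaos is attracting, is reached from rest, and is stable under parameter changes. Its backward response is asymptotically periodic for every finite-energy initial state.

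The result has limits. The coupling is weak, we give no numerical threshold for $\epsilon$, and the transmitted amplitude is only an $O(\epsilon)$ fraction of the incident one. The incident wave has arbitrarily narrow bandwidth but is not strictly monochromatic. In particular, the theorems do not certify the specific large-amplitude simulation of Ref. [3]. A proof for a purely harmonic wave remains open.

## Appendix: Derivation of the response function

Put $d_j=\omega_j^2-\nu^2$. Solving the linear problem with time dependence $e^{i\nu t}$ gives

$$
\begin{gathered}
\hat K(\nu)=\frac a\Delta\begin{pmatrix}d_2\sin\pi\nu+a\nu e^{i\pi\nu}&a\nu\\ a\nu&d_1\sin\pi\nu+a\nu e^{i\pi\nu}\end{pmatrix},\\
\Delta=d_1d_2\sin\pi\nu+a\nu e^{i\pi\nu}(d_1+d_2+2ia\nu).
\end{gathered}\tag{A1}
$$

Outside small fixed discs about the integers and $\pm\theta$, the second term of $\Delta$ is $O(a)$ times the first, and $\hat K=O(|\nu|^{-2})$. By Rouché's theorem all zeros lie in these discs, in the same numbers as those of $d_1d_2\sin\pi\nu$. The zero at $\nu=0$ cancels. The others are simple, as shown below, so
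$$
K(t)=\sum i\operatorname{Res}\hat K\;e^{i\nu t}.
$$
By the symmetry $\nu\to-\bar\nu$, we need only consider $\operatorname{Re}\nu>0$.

For a mode $Y(x)e^{i\nu t}$ with end values $b=(b_1,b_2)$, the energy identity gives

$$
\operatorname{Im}\nu=\frac a2\,\frac{|b|^2}{|b|^2+a\int_0^\pi|Y|^2dx}.\tag{A2}
$$

If $\sin\pi\nu\ne0$, then $Y=[b_1\sin\nu(\pi-x)+b_2\sin\nu x]/\sin\pi\nu$.

*Poles near $1$.* For $\nu=1+\epsilon\sigma$,
$$
\Delta=2\pi\epsilon^2d_2\,[(\sigma-1)(\sigma+3)+O(\epsilon)].
$$
This gives $\sigma_j=1,-3$ and the residues
$$
-\frac{a\sigma_j}{4(\sigma_j+1)}\big(e_1e_1^{\sf T}+O(\epsilon)\big)=-a\mu_j\big(e_1e_1^{\sf T}+O(\epsilon)\big).
$$
Moreover, $b=e_1+O(\epsilon)$ and $a\int|Y|^2=3/\sigma_j^2+O(\epsilon)$. Equation (A2) gives the stated damping.

*Poles near $\theta$.* If $\theta$ is not an integer, there is one pole, at $\omega_2+O(a)$, with $b=e_2+O(a)$. If $\theta$ is an integer, put $\nu=\theta+\epsilon\sigma$. Then
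$$
\Delta=(-1)^\theta2\pi\theta\epsilon^2d_1\,[3-\sigma(\sigma+2\theta)+O(\epsilon)].
$$
The quadratic has two distinct, nonzero real roots, and $b=e_2+O(\epsilon)$.

In either case (A2) gives $\operatorname{Im}\nu\asymp a$. The residue is $O(a)$ and its first column is $O(a\epsilon)$. These terms, together with the $O(a\epsilon)$ residue errors at the poles near $1$, make up $R_0$.

*Poles near other integers.* Here $\Delta=0$ gives $\sin\pi\lambda_n=O(a/n)$. The matrix in (A1) is $O(an)$, and $\Delta'=(-1)^n\pi d_1d_2(1+O(a))$. Hence $B_n=O(a^2/n^3)$.

At the pole, the first entry of the matrix equals $-a\nu e^{i\pi\nu}(d_2+2ia\nu)/d_1$. Therefore
$$
(B_n)_{11}=-\frac{ia^2n}{\pi(\omega_1^2-n^2)^2}\,(1+O(a)).
$$
Normalize $Y=\sin\nu x+b_1\cos\nu x$. The boundary conditions $(d_1+ia\nu)b_1=aY'(0)$ and $(d_2+ia\nu)b_2=-aY'(\pi)$ give $|b|\asymp a/n$. By (A2), $\gamma_n\asymp a^2/n^2$.

*The tail.* Let $\Sigma(t)$ be the sum over $M\le|n|<2M$, and let $\gamma$ be half the smallest $\gamma_n$ in this block. The Cauchy–Schwarz inequality gives
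$$
\|\Sigma\|_1^2\le\frac1{2\gamma}\int_0^\infty e^{2\gamma t}|\Sigma|^2dt
\le\frac C\gamma\sum_{n,m}\frac{|B_n||B_m|}{\gamma+|n-m|}
\le\frac{C\gamma}{M^2}\Big(\frac M\gamma+M\log M\Big)\le\frac CM .
$$
Summing over dyadic blocks completes the proof of Lemma 1. ∎
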